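\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\seg}{seg}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Fixed Points Without Compactness, Using Dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that each point $x$ of a bounded closed convex set $C$ is assigned a nonempty closed set $T(x)\subseteq C$, and that $T(x)$ moves no faster than $x$ in the Hausdorff distance. Must some point lie in its own set? If the sets $T(x)$ are compact, the answer is yes in every uniformly convex Banach space, by a 1974 theorem of Lim. We determine whether compactness is needed. In Hilbert space it is not: a fixed point always exists, with no compactness or convexity assumption on the values. In contrast, we construct maps without fixed points in $\ell_p$ and $L_p$ for all $1<p<\infty$ with $p\neq 2$, and for uniformly convex norms arbitrarily close to the Hilbert norm. Finally, we show that a Banach space $Y$ is a Hilbert space exactly when the answer is always yes in $L_2([0,1];Y)$.
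\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space, and let $D_r$ be its closed ball of radius $r$ around the origin. The \emph{dilation} of a set $A\subseteq X$ by $r$ is the closure of the Minkowski sum of $A$ and $D_r$, that is,
\begin{equation*}
    A\oplus D_r \coloneqq \{z\in X \mid \dist(z,A)\leq r\}.
\end{equation*}
The empty set has empty dilations. The \emph{Hausdorff distance} $d_H(A,B)$ is the least $r$ with $A\subseteq B\oplus D_r$ and $B\subseteq A\oplus D_r$. A map $T$ that assigns sets to points is \emph{nonexpansive} if $d_H(T(x),T(y))\leq\|x-y\|$ for all $x$ and $y$, or equivalently, if
\begin{equation}\label{eq:nonexp}
    T(x)\subseteq T(y)\oplus D_{\|x-y\|}\qquad\text{for all $x$ and $y$.}
\end{equation}
A \emph{fixed point} of $T$ is a point $x$ with $x\in T(x)$. By a \emph{closed-valued map on $C$} we mean a map that assigns a nonempty closed subset of $C$ to each point of $C$. We say that $X$ has the \emph{closed fixed point property} if every nonexpansive closed-valued map on a nonempty bounded closed convex subset of $X$ has a fixed point. This property passes to closed subspaces.

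Two basic results of metric fixed point theory are Banach's theorem on strict contractions, and the theorem of Browder, G\"ohde and Kirk~\cite{browder,goehde,kirk} on nonexpansive maps in uniformly convex spaces. A recent preprint extends the latter to all reflexive spaces~\cite{openai}. Nadler~\cite{nadler} showed that Banach's theorem carries over to maps with closed bounded values. The second theorem was carried over to maps with \emph{compact} values: by Markin~\cite{markin} for convex values in Hilbert space, by Lami Dozo~\cite{lamidozo} for spaces with Opial's property, such as $\ell_p$, and by Lim~\cite{lim} for uniformly convex spaces. To our knowledge, it has been open since then whether closed values suffice here as well, even for convex values in Hilbert space.

In this paper, we answer this question for Hilbert spaces and for uniformly convex spaces, and the two answers differ. In Section~\ref{sec:maximal} we restate the question as the nonemptiness of an intersection of dilations. In Section~\ref{sec:hilbert} we prove that every Hilbert space has the closed fixed point property (Theorem~\ref{thm:inward}). The values may be arbitrary closed sets, and they may even leave the domain, provided that they point inward.

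In Section~\ref{sec:other} we show that Lim's theorem is false for closed values. An infinite-dimensional space $L_p(\mu)$ with $1<p<\infty$ has the closed fixed point property only if $p=2$ (Theorem~\ref{thm:lp}). The property characterizes Hilbert spaces among the spaces $L_p([0,1];Y)$ (Theorem~\ref{thm:bochner}), and an arbitrarily small change of the Hilbert norm can destroy it (Theorem~\ref{thm:renorm}). These counterexamples do not settle the case of convex values outside Hilbert space, which we leave open.

Set-valued nonexpansive maps have a large literature, surveyed by Xu~\cite{xu} and by Dom\'inguez Benavides and Gavira~\cite{dbg}. Goebel~\cite{goebel} gave a short proof of Lim's theorem, Kirk and Massa~\cite{kirkmassa} extended it to spaces with compact asymptotic centers, and Meister~\cite{meister} gave a further result for non-convex values. The standard proofs start from points $x_k$ with $\dist(x_k,T(x_k))\to0$, and take their asymptotic center $x$. They then use~\eqref{eq:nonexp} to find points of $T(x)$ that are asymptotically as close to the $x_k$ as $x$ is, and extract a norm convergent subsequence of these points. This last step is unavailable for closed values. Our proof does not use asymptotic centers, and makes the $x_k$ themselves converge.

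The maximal map of Section~\ref{sec:maximal} adapts the \emph{Hausdorff middle} of van Kreveld, Miltzow, Ophelders, Sonke and Vermeulen~\cite{between}. To find a shape at prescribed Hausdorff distances from given shapes, they take the maximal candidate, which is an intersection of dilations. They then verify the remaining containments by sliding a point along a segment. Lemma~\ref{lem:admissible} has a similar sliding step. In our maximal map, infinitely many unknown sets constrain each other. Intersections of dilations of this kind also occur in work on Lipschitz selections~\cite{fs,shvartsman}.

The proofs rest on three ingredients. The first is the lion-and-man game: our counterexample is modeled on Besicovitch's strategy for the man, who runs along a sequence of straight segments~\cite{littlewood}. The second is variational. We use Ekeland's principle together with the gradient inequality that underlies the coderivative criterion for Lipschitz set-valued maps~\cite{mordukhovich}, and we obtain convergence from a point of differentiability, as in Asplund's work on farthest points~\cite{asplund66}. The third is the scarcity of norm-one projections in non-Euclidean spaces; Lemma~\ref{lem:Ep} is in the spirit of examples of Bohnenblust~\cite{bohnenblust}.

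\section{The maximal map}
\label{sec:maximal}

Let $(P,d)$ be a metric space, and suppose that we are given a closed \emph{constraint} $F(x)\subseteq X$ for each $x\in P$. We call a family of possibly empty sets $(S(x))_{x\in P}$ \emph{admissible} if
\begin{equation*}
    S(x)\subseteq F(x)\quad\text{and}\quad S(x)\subseteq S(y)\oplus D_{d(x,y)}\qquad\text{for all $x,y\in P$.}
\end{equation*}
Let $M(x)$ be the union of the sets $S(x)$ over all admissible families. We call $M$ the \emph{maximal map}.

\begin{lemma}\label{lem:maximal}
    The maximal map is admissible and satisfies
    \begin{equation}\label{eq:maximal}
        M(x)=F(x)\cap\bigcap_{y\neq x}\bigl(M(y)\oplus D_{d(x,y)}\bigr).
    \end{equation}
    Its values are closed, and if one of them is nonempty, then all of them are.
\end{lemma}
\begin{proof}
    Dilation preserves inclusions, so $M$ is admissible. Let $R(x)$ be the right-hand side of~\eqref{eq:maximal}. Admissibility gives $M(x)\subseteq R(x)$ for all $x$. For $y\neq x$ we therefore have $R(x)\subseteq M(y)\oplus D_{d(x,y)}\subseteq R(y)\oplus D_{d(x,y)}$. Thus $R$ is admissible too, and $R=M$. The remaining claims follow from~\eqref{eq:maximal}.
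\end{proof}

For example, let $A$ and $B$ be compact sets in the plane at Hausdorff distance $1$, let $P=\{0,\alpha,1\}$, and take the constraints $A$, $\R^2$ and $B$. Then $M(\alpha)$ is the interpolating shape $(A\oplus D_\alpha)\cap(B\oplus D_{1-\alpha})$ of~\cite{between}.

We instead choose constraints that forbid fixed points. For a nonempty closed set $C\subseteq X$ and a function $e\colon C\to(0,\infty)$, let $M_e$ be the maximal map for $P=C$ and
\begin{equation*}
    F_e(x)\coloneqq\{z\in C\mid \|z-x\|\geq e(x)\}.
\end{equation*}

\begin{lemma}\label{lem:reduction}
    There is a nonexpansive closed-valued map on $C$ without fixed points if and only if $M_e$ has a nonempty value for some $e\colon C\to(0,\infty)$.
\end{lemma}
\begin{proof}
    If $T$ is such a map, then $e(x)=\dist(x,T(x))$ is positive and $T$ is admissible, so $M_e(x)\supseteq T(x)$. Conversely, if $M_e$ has a nonempty value, then it is a nonexpansive closed-valued map by Lemma~\ref{lem:maximal}, and $x\notin F_e(x)\supseteq M_e(x)$.
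\end{proof}

It helps to picture a lion at $x$ and a man at $z\in M_e(x)$. Whenever the lion moves, the man may move equally far, and he has to stay in $C$ at distance at least $e(x)$ from the lion. The set $M_e(x)$ consists of the positions from which he can keep this up forever. This picture guides the proofs below, but they do not depend on it.

\section{Fixed points in Hilbert space}
\label{sec:hilbert}

Let $H$ be a real Hilbert space. Let $T$ be a nonexpansive map that assigns to every $x\in H$ a nonempty closed subset of a fixed ball $D_R$. Until Theorem~\ref{thm:hilbert}, we assume for a contradiction that $T$ has no fixed point.

The graph $G\coloneqq\{(x,z)\mid z\in T(x)\}$ is closed in $H\times H$, because $\dist(z,T(x))$ is continuous in $(x,z)$ by~\eqref{eq:nonexp}. For $x\neq z$ we write $n(x,z)\coloneqq(z-x)/\|z-x\|$; by our assumption, this is defined on all of $G$. For $c\in H$, we define
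\begin{equation*}
    W(c)\coloneqq\sup_{(x,z)\in G}\ip{x-c}{n(x,z)}.
\end{equation*}
With $n=n(x,z)$, we have $\ip{x-c}{n}=\ip{z-c}{n}-\|z-x\|\leq R+\|c\|$, so $W$ is finite. As a supremum of affine $1$-Lipschitz functions of $c$, it is convex and continuous.

We first show that the supremum is approached by pairs that are close together and almost on a line through $c$. We then choose $c$ such that the directions of these pairs converge.

\subsection{Lining up with a center}

We use Ekeland's variational principle~\cite{ekeland} in the following form. If $\Psi$ is continuous and bounded from above on a nonempty complete metric space, and $\eta>0$, then there is a point $\xi$ with $\Psi(\xi)\geq\sup\Psi-\eta$ and $\Psi(\xi')\leq\Psi(\xi)+\eta\, d(\xi,\xi')$ for all $\xi'$.

\begin{lemma}\label{lem:lineup}
    For every $c\in H$ there are pairs $(x_k,z_k)\in G$ such that, with $n_k=n(x_k,z_k)$ and $a_k=\ip{x_k-c}{n_k}$, we have
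    \begin{equation*}
        a_k\to W(c),\qquad \|x_k-c-a_kn_k\|\to0,\qquad \|z_k-x_k\|\to0.
    \end{equation*}
\end{lemma}
\begin{proof}
    After a translation we may assume that $c=0$. Fix $\delta\in(0,1/2]$ with $\delta W(0)\leq1/2$, and consider
    \begin{equation*}
        \Psi_\delta(x,z)\coloneqq\ip{x}{n(x,z)}-\frac{\delta}{2}\|x\|^2.
    \end{equation*}
    This function is Fr\'echet differentiable on the open set where $x\neq z$, and it is at most $W(0)$ on $G$. We give $G$ the complete metric $\max(\|x-x'\|,\|z-z'\|)$, and let $(x,z)\in G$ be the point given by Ekeland's principle for $\eta=\delta^2$.

    Write $r=\|z-x\|$ and $n=n(x,z)$, and decompose $x=an+w$ with $w\perp n$. The partial gradients of $\Psi_\delta$ at $(x,z)$ are
    \begin{equation}\label{eq:gradients}
        \nabla_z\Psi_\delta=\frac{w}{r},\qquad
        \nabla_x\Psi_\delta=n-\frac{w}{r}-\delta x=(1-\delta a)\,n-\Bigl(\frac1r+\delta\Bigr)w.
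    \end{equation}
    Take a unit vector $u$ and $s>0$, and let $x'=x+su$. By~\eqref{eq:nonexp}, there is a point $z'\in T(x')$ with $\|z'-z\|\leq s+s^2$. As $s\to0$, we get
    \begin{equation*}
        \delta^2(s+s^2)\geq\Psi_\delta(x',z')-\Psi_\delta(x,z)\geq s\ip{\nabla_x\Psi_\delta}{u}-(s+s^2)\|\nabla_z\Psi_\delta\|-o(s).
    \end{equation*}
    We divide by $s$ and take the limit. Since $u$ was arbitrary, this gives $\|\nabla_x\Psi_\delta\|\leq\|\nabla_z\Psi_\delta\|+\delta^2$. By~\eqref{eq:gradients} and the orthogonality of $n$ and $w$, this means that
    \begin{equation}\label{eq:key}
        (1-\delta a)^2+\Bigl(\frac{\|w\|}{r}+\delta\|w\|\Bigr)^2\leq\Bigl(\frac{\|w\|}{r}+\delta^2\Bigr)^2.
    \end{equation}

    Dropping the first term of~\eqref{eq:key} shows that $\|w\|\leq\delta$. Next, we have $a\leq W(0)$, so $1-\delta a\geq1/2$, and~\eqref{eq:key} gives
    \begin{equation*}
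        \frac14\leq\frac{2\delta^2\|w\|}{r}+\delta^4\leq\frac{2\delta^3}{r}+\frac1{16}.
    \end{equation*}
    Hence $r\leq11\delta^3$. Finally, we have $W(0)\geq a\geq\Psi_\delta(x,z)\geq\sup_G\Psi_\delta-\delta^2$. At each point of $G$, the value of $\Psi_\delta$ increases to that of $\Psi_0$ as $\delta$ decreases to $0$, so $\sup_G\Psi_\delta\to W(0)$. Any sequence $\delta_k\to0$ therefore gives the required pairs.
\end{proof}

\subsection{Choosing the center}

By a theorem of Asplund~\cite{asplund68}, a continuous convex function on a Hilbert space is Fr\'echet differentiable on a dense set. We fix a point $c$ where $W$ is Fr\'echet differentiable. The next lemma is the classical argument of \v{S}mulyan, which we include for completeness.

\begin{lemma}\label{lem:smulyan}
    For this choice of $c$, the vectors $n_k$ of Lemma~\ref{lem:lineup} converge in norm to $-\nabla W(c)$.
\end{lemma}
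\begin{proof}
    Given $\eps>0$, choose $s>0$ such that $W(c+y)\leq W(c)+\ip{\nabla W(c)}{y}+\eps s$ whenever $\|y\|=s$. By the definition of $W$, we also have $W(c+y)\geq a_k-\ip{n_k}{y}$. Combining the two and maximizing over $y$, we obtain
    \begin{equation*}
        \|n_k+\nabla W(c)\|\leq\eps+\frac{W(c)-a_k}{s}.
    \end{equation*}
    The last term tends to $0$, and $\eps$ was arbitrary.
\end{proof}

By Lemmas~\ref{lem:lineup} and~\ref{lem:smulyan}, both $x_k$ and $z_k$ converge to the point $x^*=c-W(c)\nabla W(c)$. Since $G$ is closed, we have $x^*\in T(x^*)$, which contradicts our assumption. We have proved the following.

\begin{theorem}\label{thm:hilbert}
    Let $T$ be a nonexpansive map that assigns to each point of a Hilbert space a nonempty closed subset of a fixed bounded set. Then $T$ has a fixed point.
\end{theorem}

\subsection{Bounded domains}

We now pass to maps that are only defined on a convex set $C$. For $x\in C$, the \emph{inward set} $I_C(x)$ is the closure of $\{x+s(y-x)\mid y\in C,\ s\geq0\}$. Note that it contains $C$.

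\begin{theorem}\label{thm:inward}
    Let $C$ be a nonempty bounded closed convex subset of a Hilbert space. Let $T$ be a nonexpansive map that assigns to each $x\in C$ a nonempty bounded closed set $T(x)\subseteq I_C(x)$. Then $T$ has a fixed point. In particular, every Hilbert space has the closed fixed point property.
\end{theorem}
\begin{proof}
    The nearest point projection $\pi$ onto $C$ is nonexpansive, and hence so is $T\circ\pi$. Since $C$ is bounded, all values of $T$ lie in one dilation of any single value. Theorem~\ref{thm:hilbert} now gives a point $z\in T(x)$, where $x=\pi(z)$. We have $\ip{z-x}{y-x}\leq0$ for all $y\in C$, and therefore for all $y\in I_C(x)$. Taking $y=z$ shows that $z=x$.
\end{proof}

\section{Maps without fixed points in other spaces}
\label{sec:other}

In Hilbert space, the points that the man can reach before the lion form a half-space, so the lion can block his way. For other norms this region need not be convex, and the man may be able to approach any target by zigzagging. We capture this as follows. A Banach space $X$ is \emph{steerable} if there is a constant $\kappa\in(0,1]$ such that for all $f\in X^*$ and $v\in X$, there are $t\in X$ and $g\in X^*$ with
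\begin{equation}\label{eq:steer}
    \|t\|=\|g\|=g(t)=1,\qquad f(t)\geq\kappa\|f\|,\qquad g(v)\geq\kappa\|v\|.
\end{equation}
Here $t$ is the direction in which the man will run. The first inequality says that he makes progress as measured by $f$, and the second says that he has a lead over a lion at relative position $-v$. It suffices to check~\eqref{eq:steer} for $f$ and $v$ of norm $1$. A Hilbert space is not steerable, as we see by taking $f=-\ip{v}{\cdot}$.

We first build a map without fixed points from~\eqref{eq:steer}, and then give examples of steerable spaces.

\subsection{The construction}

In this subsection, $X$ is an infinite-dimensional steerable space that has an equivalent uniformly smooth norm $|\cdot|$. We scale this norm such that $|x|\leq\|x\|\leq L|x|$ for some $L\geq1$. It only serves to keep track of where the man is; nonexpansiveness always refers to $\|\cdot\|$.

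\begin{lemma}\label{lem:step}
    There are $h,\beta>0$ such that for all $a,v\in X$ with $|a|\leq1$, there are $t\in X$ and $g\in X^*$ with $\|t\|=\|g\|=g(t)=1$, $g(v)\geq\kappa\|v\|$, and $|a+ht|\leq1-\beta$.
\end{lemma}
\begin{proof}
    Let $\eps=\kappa/(2L)$. For $a\neq0$, let $f_a$ be the derivative of $|\cdot|$ at $a$. Since $f_a(a)=|a|\geq\|a\|/L$, we have $\|f_a\|\geq1/L$. By uniform smoothness, there is an $h\in(0,1/4]$ such that
    \begin{equation*}
        |a+u|\leq|a|+f_a(u)+\eps|u|\qquad\text{whenever $|a|\geq1/2$ and $|u|\leq h$.}
    \end{equation*}
    Set $\beta=\eps h\leq1/8$. If $|a|<1/2$, we use~\eqref{eq:steer} with $f=0$, and get $|a+ht|\leq3/4$. Otherwise, we use it with $f=-f_a$. Then $f_a(t)\leq-2\eps$, so $|a+ht|\leq1-2\eps h+\eps h=1-\beta$.
\end{proof}

Next, we need a bounded route that never returns to the same region.

\begin{lemma}\label{lem:route}
    There are points $\gamma_0,\gamma_1,\ldots$ with $|\gamma_0|=32$, $|\gamma_k|\leq32$ and $|\gamma_{k+1}-\gamma_k|\leq\beta$, such that for each $x\in X$ there is an integer $K(x)\geq0$ with $|\gamma_k-x|\geq2$ for all $k\geq K(x)$.
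\end{lemma}
\begin{proof}
    All distances in this proof are measured with $|\cdot|$. By Riesz's lemma, there are vectors $u_1,u_2,\ldots$ of length $32$ such that $u_j$ has distance at least $16$ to the span $U_{j-1}$ of $u_1,\ldots,u_{j-1}$. Consider a point $(1-s)u_j+su_{j+1}$ on the segment $\seg(u_j,u_{j+1})$. Its distance to $U_{j-1}$ is at least $16s$, and also at least $16(1-s)-32s$. One of these two numbers is at least $4$. So two such segments have distance at least $4$ if their indices differ by two or more.

    We let $\gamma_0=u_1,\gamma_1,\ldots$ traverse these segments in order, in steps of length at most $\beta$, with finitely many points on each segment. An open ball of radius $2$ meets at most two of the segments, so it contains only finitely many $\gamma_k$.
\end{proof}

Let $Z_k\coloneqq\{z\mid |z-\gamma_k|\leq1\}$. These convex sets all lie in the ball $C\coloneqq D_{33L}$. A \emph{run of stage $k$} is a triple $(b,t,g)\in X\times X\times X^*$ with
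\begin{equation*}
    \|t\|=\|g\|=g(t)=1,\qquad b\in Z_k,\qquad b+ht\in Z_k\cap Z_{k+1}.
\end{equation*}
Applying Lemma~\ref{lem:step} to $a=b-\gamma_k$ and $v=b-x$, and using $|\gamma_{k+1}-\gamma_k|\leq\beta$, we obtain the following.
\begin{enumerate}
    \item[$(*)$] If $b\in Z_k$ and $\|b-x\|\geq\kappa^k$, then there is a run $(b,t,g)$ of stage $k$ with $g(b-x)\geq\kappa^{k+1}$.
\end{enumerate}
For $x\in C$, let $S(x)$ be the set of all points $z=b+\sigma t$ such that $(b,t,g)$ is a run of some stage $k$, $0\leq\sigma\leq h$, and
\begin{equation}\label{eq:lead}
    g(z-x)\geq\kappa^{k+1}.
\end{equation}

\begin{lemma}\label{lem:admissible}
    The family $S$ is admissible for the constraints $F_e$ with $e(x)=\kappa^{K(x)}$, and $S(0)$ is nonempty.
\end{lemma}
\begin{proof}
    Since $\|\gamma_0\|\geq1$, property $(*)$ shows that $\gamma_0\in S(0)$.

    Let $z=b+\sigma t\in S(x)$, where $(b,t,g)$ is a run of stage $k$ that satisfies~\eqref{eq:lead}. By convexity, $z\in Z_k\subseteq C$. If $k<K(x)$, then $\|z-x\|\geq g(z-x)\geq\kappa^{k+1}\geq e(x)$. If $k\geq K(x)$, then $\|z-x\|\geq|\gamma_k-x|-|z-\gamma_k|\geq1\geq e(x)$. Hence $S(x)\subseteq F_e(x)$.

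    It remains to find, for any $y\in C$, a point $z'\in S(y)$ with $\|z'-z\|\leq s$, where $s=\|y-x\|$. First suppose that $s\leq h-\sigma$. We slide $z$ along its run to $z'=z+st$. Then
    \begin{equation*}
        g(z'-y)=g(z-x)+s-g(y-x)\geq g(z-x),
    \end{equation*}
    so $z'\in S(y)$.

    Now suppose that $s>h-\sigma$, and let $x_1$ be the point of $\seg(x,y)$ at distance $h-\sigma$ from $x$. By the same computation, the endpoint $z_1=b+ht$ satisfies $\|z_1-x_1\|\geq g(z_1-x_1)\geq\kappa^{k+1}$. As $z_1\in Z_{k+1}$, property $(*)$ gives a run of stage $k+1$ that starts at $z_1$ and shows that $z_1\in S(x_1)$. We repeat the argument with $x_1$ and $z_1$ in place of $x$ and $z$, now with $\sigma=0$. Each further repetition uses up a piece of length $h$ of $\seg(x,y)$, so we end in the first case after finitely many steps. The polygonal path from $z$ to the final point $z'\in S(y)$ has length $s$, and thus $\|z'-z\|\leq s$.
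\end{proof}

It follows that $M_e(0)$ is nonempty. By Lemma~\ref{lem:reduction} and a rescaling of $C$, we arrive at the following theorem.

\begin{theorem}\label{thm:steer}
    Let $X$ be an infinite-dimensional steerable Banach space that has an equivalent uniformly smooth norm. Then there is a nonexpansive closed-valued map on the unit ball of $X$ that has no fixed point.
\end{theorem}

\subsection{Sequence spaces}

Let $1<p<\infty$, and let $p'$ be the conjugate exponent. The space $\ell_p$ itself is not steerable: take $v$ to be the first basis vector and $f$ to be minus the first coordinate. We therefore pass to a subspace. Let $E_p$ be the six-dimensional subspace of $\ell_p^9$ that consists of the vectors $(Q(1),\ldots,Q(9))$, where $Q$ is a polynomial of degree at most $5$. Any six coordinates are linearly independent on $E_p$. In particular, a nonzero vector of $E_p$ has at least four nonzero coordinates.

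\begin{lemma}\label{lem:Ep}
    If $p\neq2$, then $E_p$ is steerable.
\end{lemma}
\begin{proof}
    Let $\psi(s)=\sgn(s)|s|^{p-1}$. For a unit vector $t\in E_p$, the functional $g_t(v)=\sum_iv_i\psi(t_i)$ satisfies $\|g_t\|=g_t(t)=1$. The quantity
    \begin{equation*}
        \max_{\|t\|=1}\min\bigl(f(t),g_t(v)\bigr)
    \end{equation*}
    is continuous on the compact set of pairs $(f,v)\in E_p^*\times E_p$ with $\|f\|=\|v\|=1$, so it suffices to show that it is always positive. Suppose that this fails for some pair $(f,v)$. Then $\Phi(t)\coloneqq\sum_iv_i\psi(t_i)$ is nonpositive whenever $f(t)>0$. Since $\Phi$ is continuous and odd, it vanishes on the hyperplane $V=\ker f$ of $E_p$.

    Let $I$ be the set of indices $i$ such that $v_i\neq0$ and the $i$-th coordinate does not vanish identically on $V$. A coordinate that vanishes on $V$ is a multiple of $f$, so there is at most one such coordinate. Hence $3\leq|I|\leq9$. Choose $t\in V$ with $t_i\neq0$ for all $i\in I$. Differentiating the restriction of $\Phi$ to $V$ twice at $t$, we find that
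    \begin{equation*}
        \sum_{i\in I}v_i\,\psi''(t_i)\,u_iu_i'=0\qquad\text{for all $u,u'\in V$.}
    \end{equation*}
    Here $\psi''(t_i)=(p-1)(p-2)\sgn(t_i)|t_i|^{p-3}\neq0$. So the projection $V_I$ of $V$ to $\R^I$ is contained in its own orthogonal complement for a nondegenerate bilinear form, which implies that $\dim V_I\leq|I|/2$. On the other hand, the projection of $E_p$ to $\R^I$ has dimension $\min(|I|,6)$, so $\dim V_I\geq\min(|I|,6)-1$. This exceeds $|I|/2$ for $3\leq|I|\leq9$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sum}
    If $E$ is steerable with constant $\kappa$, then $\ell_p(E)$ is steerable with constant $\kappa/2$.
\end{lemma}
\begin{proof}
    Let $f=(f_i)\in\ell_{p'}(E^*)$ and $v=(v_i)\in\ell_p(E)$ have norm $1$. For each $i$, choose $t_i$ and $g_i$ that satisfy~\eqref{eq:steer} for $f_i$ and $v_i$. Define $\lambda_i\geq0$ by $\lambda_i^p=(\|f_i\|^{p'}+\|v_i\|^p)/2$, and let $t=(\lambda_it_i)$ and $g=(\lambda_i^{p-1}g_i)$. As $\sum_i\lambda_i^p=1$, we have $\|t\|=\|g\|=g(t)=1$. Moreover, $\lambda_i\geq\|f_i\|^{p'-1}/2$ and $\lambda_i^{p-1}\geq\|v_i\|^{p-1}/2$, so
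    \begin{equation*}
        f(t)\geq\kappa\sum_i\lambda_i\|f_i\|\geq\frac\kappa2\qquad\text{and}\qquad g(v)\geq\kappa\sum_i\lambda_i^{p-1}\|v_i\|\geq\frac\kappa2.\qedhere
    \end{equation*}
\end{proof}

For $p\neq2$, the space $\ell_p(E_p)$ is thus steerable. It is isometric to a subspace of $\ell_p$, so it is uniformly smooth and Theorem~\ref{thm:steer} applies. Every infinite-dimensional space $L_p(\mu)$ contains an isometric copy of $\ell_p$. Together with Theorem~\ref{thm:inward}, this settles the question for all of these spaces.

\begin{theorem}\label{thm:lp}
    Let $1<p<\infty$. An infinite-dimensional space $L_p(\mu)$, and in particular $\ell_p$, has the closed fixed point property if and only if $p=2$.
\end{theorem}

\subsection{Function spaces}

Over a measure without atoms, the man can mix several directions on the same part of the domain. Any deviation from the Euclidean norm is then enough.

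\begin{lemma}\label{lem:function}
    The space $L_p([0,1];E)$ is steerable if $p\neq2$ and $E=\R$, and also if $p=2$ and $E$ is a two-dimensional normed space that is not Euclidean.
\end{lemma}
\begin{proof}
    Consider the set
    \begin{equation*}
        \Gamma\coloneqq\{(\tau,\tau^*)\in E\times E^*\mid \|\tau\|\leq1,\ \|\tau^*\|=\|\tau\|^{p-1},\ \tau^*(\tau)=\|\tau\|^p\}.
    \end{equation*}
    We first show that $\Gamma$ spans $E\times E^*$. In the first case, it contains the independent pairs $(1,1)$ and $(2^{-1},2^{1-p})$. In the second case, suppose that it does not span. Then there are $\phi\in E^*$ and $w\in E$, not both zero, with $\phi(\tau)=\tau^*(w)$ on $\Gamma$. By homogeneity, this identity holds for every $\tau\in E$ and every subgradient $\tau^*$ of $\frac12\|\cdot\|^2$ at $\tau$. We have $w\neq0$, as otherwise also $\phi=0$, and taking $\tau=w$ gives $\phi(w)=\|w\|^2$. Let $\tau\neq0$ lie in $\ker\phi$. At each $s\in\R$, the convex function $s\mapsto\frac12\|\tau+sw\|^2$ has the subgradient $\phi(\tau+sw)=s\|w\|^2$. Integrating gives $\|\tau+sw\|^2=\|\tau\|^2+s^2\|w\|^2$. Since $\tau$ and $w$ span $E$, the norm is Euclidean, a contradiction.

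    As $\Gamma$ is symmetric and spanning, its convex hull contains all pairs $(a,a^*)$ with $\|a\|,\|a^*\|\leq\kappa_0$, for some $\kappa_0\in(0,1]$. Let $f\in L_{p'}([0,1];E^*)$ and $v\in L_p([0,1];E)$ be simple functions of norm $1$. Partition $[0,1]$ into finitely many sets $A_i$, of measure $\mu_i$, on which they take constant values $f_i$ and $v_i$. Choose $a_i$ and $a_i^*$ of norm $\kappa_0$ with $f_i(a_i)=\kappa_0\|f_i\|$ and $a_i^*(v_i)=\kappa_0\|v_i\|$, and define $\lambda_i\geq0$ by $\lambda_i^p=\|f_i\|^{p'}+\|v_i\|^p$.

    We write $(a_i,a_i^*)$ as a convex combination of points of $\Gamma$, and split $A_i$ in the same proportions. On the piece that belongs to $(\tau,\tau^*)$, we set $t=\lambda_i\tau$ and $g=\lambda_i^{p-1}\tau^*$. The resulting functions satisfy $g(t)=\|t\|^p\leq2$ and $\|g\|=\|t\|^{p-1}$, as well as
    \begin{equation*}
        f(t)=\kappa_0\sum_i\mu_i\lambda_i\|f_i\|\geq\kappa_0\qquad\text{and}\qquad g(v)=\kappa_0\sum_i\mu_i\lambda_i^{p-1}\|v_i\|\geq\kappa_0.
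    \end{equation*}
    Both $\|t\|$ and $\|g\|$ lie in $(0,2]$, so after normalizing them we obtain~\eqref{eq:steer} with constant $\kappa_0/2$. Arbitrary $f$ and $v$ of norm $1$ are within distance $\kappa_0/4$ of simple functions of norm $1$, so~\eqref{eq:steer} holds in general with constant $\kappa_0/4$.
\end{proof}

Theorem~\ref{thm:steer} applies in both cases, since $L_p[0,1]$ is uniformly smooth and $L_2([0,1];E)$ is isomorphic to a Hilbert space. In particular, for $p\neq2$ there is a counterexample on the entire unit ball of $L_p[0,1]$. We also obtain a characterization of Hilbert spaces.

\begin{theorem}\label{thm:bochner}
    Let $Y$ be a nonzero Banach space, and let $1<p<\infty$. Then $L_p([0,1];Y)$ has the closed fixed point property if and only if $p=2$ and $Y$ is a Hilbert space.
\end{theorem}
\begin{proof}
    If $p=2$ and $Y$ is a Hilbert space, we apply Theorem~\ref{thm:inward}. If $p\neq2$, the space contains $L_p[0,1]$ isometrically. If $p=2$ and $Y$ is not a Hilbert space, then the parallelogram law fails in some two-dimensional subspace $E$ of $Y$, and the space contains $L_2([0,1];E)$. In the last two cases, Lemma~\ref{lem:function} and Theorem~\ref{thm:steer} give a map without fixed points.
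\end{proof}

Finally, we show that Theorem~\ref{thm:inward} does not survive small perturbations of the norm.

\begin{theorem}\label{thm:renorm}
    For every $\eps>0$, there is a uniformly convex and uniformly smooth norm on $\ell_2$, within a factor $1+\eps$ of the usual norm, whose unit ball carries a nonexpansive closed-valued map without fixed points.
\end{theorem}
\begin{proof}
    Take $X=L_2([0,1];\ell_q^2)$ with $q\neq2$ close to $2$. Its norm is within a factor $2^{|1/q-1/2|}$ of the norm of the separable Hilbert space $L_2([0,1];\ell_2^2)$. Day~\cite{day} showed that $L_2([0,1];E)$ is uniformly convex whenever $E$ is. This applies to both $X$ and $X^*$, so $X$ is also uniformly smooth. The claim now follows from Lemma~\ref{lem:function} and Theorem~\ref{thm:steer}.
\end{proof}

\section{Discussion and future research}

We have shown that nonexpansive maps in Hilbert space need no compactness of their values to have a fixed point, and that the same statement fails in uniformly convex spaces. The difference lies in how orthogonality behaves. In Hilbert space, the lion's progress in~\eqref{eq:gradients} splits into two orthogonal parts, and the man can cancel only one of them. In a steerable space, the man can stay ahead while making progress in any direction he likes.

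The main remaining question concerns convex values. Theorem~\ref{thm:inward} covers them in Hilbert space, but our construction gives no control over the convex hull of $M_e(x)$. Does every nonexpansive map with closed convex values, on a bounded closed convex subset of a uniformly convex space, have a fixed point?

Our counterexample in $\ell_p$ lives on the unit ball of a proper subspace. We do not know whether there is one on the unit ball of $\ell_p$ itself. More generally, it would be interesting to know whether an infinite-dimensional steerable subspace is the only obstruction to the closed fixed point property in uniformly convex and uniformly smooth spaces.

Lastly, the proof of Theorem~\ref{thm:hilbert} is not constructive. Is there an iteration, which only queries nearest points of the sets $T(x)$ approximately, that always converges to a fixed point?

\begin{thebibliography}{99}

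\bibitem{asplund66}
E.~Asplund. Farthest points in reflexive locally uniformly rotund Banach spaces. \emph{Israel J. Math.}, 4:213--216, 1966.

\bibitem{asplund68}
E.~Asplund. Fr\'echet differentiability of convex functions. \emph{Acta Math.}, 121:31--47, 1968.

\bibitem{bohnenblust}
F.~Bohnenblust. Subspaces of $l_{p,n}$ spaces. \emph{Amer. J. Math.}, 63:64--72, 1941.

\bibitem{browder}
F.~E. Browder. Nonexpansive nonlinear operators in a Banach space. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 54:1041--1044, 1965.

\bibitem{day}
M.~M. Day. Some more uniformly convex spaces. \emph{Bull. Amer. Math. Soc.}, 47:504--507, 1941.

\bibitem{dbg}
T.~Dom\'inguez Benavides and B.~Gavira. Does Kirk's theorem hold for multivalued nonexpansive mappings? \emph{Fixed Point Theory Appl.}, Article 546761, 2010.

\bibitem{ekeland}
I.~Ekeland. On the variational principle. \emph{J. Math. Anal. Appl.}, 47:324--353, 1974.

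\bibitem{fs}
C.~Fefferman and P.~Shvartsman. Sharp finiteness principles for Lipschitz selections. \emph{Geom. Funct. Anal.}, 28:1641--1705, 2018.

\bibitem{goebel}
K.~Goebel. On a fixed point theorem for multivalued nonexpansive mappings. \emph{Ann. Univ. Mariae Curie-Sk{\l}odowska Sect. A}, 29, 1975.

\bibitem{goehde}
D.~G\"ohde. Zum Prinzip der kontraktiven Abbildung. \emph{Math. Nachr.}, 30:251--258, 1965.

\bibitem{kirk}
W.~A. Kirk. A fixed point theorem for mappings which do not increase distances. \emph{Amer. Math. Monthly}, 72:1004--1006, 1965.

\bibitem{kirkmassa}
W.~A. Kirk and S.~Massa. Remarks on asymptotic and Chebyshev centers. \emph{Houston J. Math.}, 16:357--364, 1990.

\bibitem{between}
M.~van Kreveld, T.~Miltzow, T.~Ophelders, W.~Sonke, and J.~L. Vermeulen. Between shapes, using the Hausdorff distance. arXiv:2009.14719, 2020.

\bibitem{lamidozo}
E.~Lami Dozo. Multivalued nonexpansive mappings and Opial's condition. \emph{Proc. Amer. Math. Soc.}, 38:286--292, 1973.

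\bibitem{lim}
T.-C. Lim. A fixed point theorem for multivalued nonexpansive mappings in a uniformly convex Banach space. \emph{Bull. Amer. Math. Soc.}, 80:1123--1126, 1974.

\bibitem{littlewood}
J.~E. Littlewood. \emph{A Mathematician's Miscellany}. Methuen, 1953.

\bibitem{markin}
J.~T. Markin. A fixed point theorem for set valued mappings. \emph{Bull. Amer. Math. Soc.}, 74:639--640, 1968.

\bibitem{meister}
H.~Meister. Zum Fixpunktverhalten nichtexpansiver Abbildungen. \emph{Comment. Math. Univ. Carolin.}, 21:319--331, 1980.

\bibitem{mordukhovich}
B.~Mordukhovich. Complete characterization of openness, metric regularity, and Lipschitzian properties of multifunctions. \emph{Trans. Amer. Math. Soc.}, 340:1--35, 1993.

\bibitem{nadler}
S.~B. Nadler, Jr. Multi-valued contraction mappings. \emph{Pacific J. Math.}, 30:475--488, 1969.

\bibitem{openai}
OpenAI. Fixed points of nonexpansive maps in reflexive Banach spaces. Preprint, \url{github.com/openai/math}, September 2026.

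\bibitem{shvartsman}
P.~Shvartsman. On the core of a low dimensional set-valued mapping. arXiv:2102.07609, 2021.

\bibitem{xu}
H.-K. Xu. Metric fixed point theory for multivalued mappings. \emph{Dissertationes Math.}, 389, 2000.

\end{thebibliography}

\end{document}
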